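\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=154mm,textheight=235mm,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\qf}{\mathfrak q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks[1]

\title[The second Robin eigenvalue on a convex planar domain]{Optimization of the second Robin eigenvalue on a convex planar domain under fixed perimeter constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

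\begin{document}
\begin{abstract}
We study the second eigenvalue of the Robin Laplacian with a negative boundary parameter $\alpha$ on a bounded convex planar domain. We prove that the disk is the unique maximizer at fixed perimeter $L$ for every $\alpha\le-2\pi/L$, that is, whenever the second eigenvalue of the comparison disk is non-positive. The endpoint of this range is Weinstock's inequality. At fixed area $\pi R^2$, we extend the optimality of the disk among convex domains from $-3/(2R)\le\alpha\le0$ to $-2/R\le\alpha\le0$, and to all $\alpha\le0$ for domains with a rotational symmetry of order at least three. The proof uses a trial function whose phase and modulus vary along the normals, parallel coordinates counted with sign beyond the cut locus, and the heat flow of the support function. The non-convex case and the fixed-area problem in full generality are left open.
\end{abstract}
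\maketitle

\section{Introduction and main results}

Two classical theorems single out the disk as the maximizer of a second eigenvalue. Szeg\H{o} \cite{Sz} and Weinberger \cite{Wb} proved this for the Neumann problem at fixed area. Weinstock \cite{Ws} proved it for the Steklov problem on simply connected domains of fixed perimeter. Both problems belong to the Robin family
\begin{equation}\label{eq:problem}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
\partial_\nu u+\alpha u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal. The Neumann case is $\alpha=0$, and the Steklov eigenvalues are the values of $-\alpha$ for which $\lambda=0$ is an eigenvalue. This paper deals with the parameters beyond the Steklov threshold, where the second eigenvalue is negative.

For the lowest eigenvalue and $\alpha<0$, the perimeter is the better behaved constraint. Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK} showed that annuli can beat the disk of the same area. In contrast, Antunes, Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{AFK} proved that the disk is the maximizer at fixed perimeter for every $\alpha<0$. For higher dimensions see \cite{BFNT19} and the recent preprint \cite{Zh}.

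For the second eigenvalue $\lambda_2^\alpha(\Omega)$, the best general results known to us are due to Freitas and Laugesen. Let $\cB_R$ denote a disk of radius $R$. By \cite[Theorem~A]{FL21}, every bounded Lipschitz domain of area $\pi R^2$ satisfies
\begin{equation}\label{eq:FL}
\lambda_2^\alpha(\Omega)\le\lambda_2^\alpha(\cB_R),\qquad -\frac3{2R}\le\alpha\le0,
\end{equation}
with equality only for disks. Annuli violate this inequality for large $|\alpha|$. The range in \eqref{eq:FL} is not expected to be optimal, and among rectangles the square is the maximizer for all $\alpha\le0$; see \cite{La}. In \cite{FL20} the disk is shown to maximize $|\Omega|\lambda_2^{\beta/|\partial\Omega|}(\Omega)$ among simply connected domains for $|\beta|\le2\pi$. This range ends exactly at Weinstock's inequality, and it cannot be extended to all negative $\beta$. Indeed, along degenerating rectangles the product tends to $\beta$ \cite{La}, while for the disk it behaves like $-\beta^2/(4\pi)$. Related bounds for the third eigenvalue, again for a bounded range of parameters, can be found in \cite{WW} and the references therein.

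This leaves the question whether the theorem of \cite{AFK} has a counterpart for the second eigenvalue, that is, whether Weinstock's comparison at fixed perimeter persists beyond the Steklov threshold. For a given smooth domain it holds once $|\alpha|$ exceeds a constant depending on the domain, by the asymptotics in \cite{PP}. We are not aware of any value $\alpha<-2\pi/|\partial\Omega|$ for which it has been proved for all convex domains. We answer the question in this class for all such $\alpha$.

Closely related is the work of Krej\v{c}i\v{r}\'{\i}k and Lotoreichik \cite{KL26}, who maximized the second eigenvalue on the \emph{exterior} of a convex set of fixed area. They transplant the radial profile of the disk by parallel coordinates, let the angular phase depend on the distance from the boundary, and bound the cost of this phase by the isoperimetric deficit. For that scheme inside the domain, two new obstacles appear. The normals cross, so a function of the parallel coordinates need not be well defined. Moreover, the tangential energy of the normalized arclength phase, which is the one used in \cite{KL26}, grows when the inner parallel curves shorten faster than circles do. We instead take as the angular factor the position vector of the parallel curve, whose phase and modulus both vary along the normals. Coordinate functions are classical trial functions for the Steklov problem \cite{Ws,Br,BFNT21}, and profiles depending on the distance to the boundary are used in \cite{PW,AFK}. What makes their product effective here are the geometric Lemmas~\ref{lem:moments} and~\ref{lem:layer}.

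To state the results, let $\Omega\subset\R^2$ be a bounded convex domain; no smoothness is assumed. Problem \eqref{eq:problem} is defined by the closed form
\[
\qf_\alpha^\Omega[u]=\int_\Omega|\nabla u|^2\dd x+\alpha\int_{\partial\Omega}|u|^2\dd s,\qquad u\in H^1(\Omega).
\]
Its lowest eigenvalue is simple, with a positive eigenfunction $\varphi$, and
\begin{equation}\label{eq:variational}
\lambda_2^\alpha(\Omega)=\min\left\{\frac{\qf_\alpha^\Omega[u]}{\|u\|_{L^2(\Omega)}^2}:\ 0\ne u\in H^1(\Omega),\ \int_\Omega u\varphi\dd x=0\right\}.
\end{equation}
Throughout the paper we write
\[
|\partial\Omega|=2\pi p,\qquad|\Omega|=\pi R^2 .
\]

\begin{theorem}\label{thm:perimeter}
Let $\Omega\subset\R^2$ be a bounded convex domain of perimeter $2\pi p$. Then
\begin{equation}\label{eq:perimeter}
\lambda_2^\alpha(\Omega)\le\lambda_2^\alpha(\cB_p)\qquad\text{for every }\alpha\le-\frac1p,
\end{equation}
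with equality if and only if $\Omega$ is a disk.
\end{theorem}

The condition $\alpha\le-1/p$ says precisely that $\lambda_2^\alpha(\cB_p)\le0$. Some restriction is necessary, since at $\alpha=0$ the square beats the disk of the same perimeter. The same construction gives a partial result on the fixed-area problem.

\begin{theorem}\label{thm:area}
Let $\Omega\subset\R^2$ be a bounded convex domain of area $\pi R^2$ and let $\alpha\le0$. Assume one of the following:
\begin{itemize}
\item[(i)] $\alpha\ge-2/R$;
\item[(ii)] $\Omega$ is invariant under a rotation by $2\pi/N$, where either $N\ge3$, or $N=2$ and $p\le\frac43R$.
\end{itemize}
Then $\lambda_2^\alpha(\Omega)\le\lambda_2^\alpha(\cB_R)$, with equality if and only if $\Omega$ is a disk.
\end{theorem}

\subsection*{Structure of the paper}
Section~\ref{sec:profile} expands the radial profile of the disk in a power series. Section~\ref{sec:geometry} bounds certain moments of the support function by the isoperimetric deficit. In Section~\ref{sec:trial} we extend the parallel coordinates past the cut locus and define the trial function. Section~\ref{sec:estimate} bounds its energy by a series whose terms involve only these moments. Both theorems are proved in Section~\ref{sec:proof}, which ends with remarks on their scope.

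\section{Series for the radial profile of the second eigenfunction on the disk}\label{sec:profile}

Let $b>0$ and $\alpha\le-1/b$. We recall from \cite[Section~5]{FL21} that
\[
\lambda_2^\alpha(\cB_b)=-k^2\qquad\text{for some }k\ge0,
\]
and that the eigenspace is spanned by $g(|x|)x_1$ and $g(|x|)x_2$, where
\begin{equation}\label{eq:g}
g(r)=\sum_{j\ge0}\frac{(kr/2)^{2j}}{j!\,(j+1)!}.
\end{equation}
Thus $g(r)=2I_1(kr)/(kr)$ for $k>0$, and $g=1$ for $k=0$. The differential equation and the boundary condition read
\begin{equation}\label{eq:ode}
(r^3g')'=k^2r^3g,\qquad-\alpha=\frac1b+\frac{g'(b)}{g(b)}.
\end{equation}
Squaring \eqref{eq:g} gives an entire series
\begin{equation}\label{eq:cn}
g(r)^2=\sum_{n\ge0}c_nr^{2n},\qquad c_n\ge0,\quad c_0=1,\quad c_1=\frac{k^2}4,\quad c_2=\frac{5k^4}{192}.
\end{equation}

\begin{lemma}\label{lem:profile}
The function $E:=(g')^2+k^2g^2$ is non-decreasing on $[0,\infty)$, and $E(0)=k^2$. Moreover,
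\begin{equation}\label{eq:series}
E(r)=\sum_{n\ge1}2n(n+1)c_nr^{2n-2},\qquad-\alpha g(b)^2=\sum_{n\ge0}(n+1)c_nb^{2n-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ode} we have $E=\frac12r^{-3}\bigl(r^3(g^2)'\bigr)'$ and $-\alpha g(b)^2=g(b)^2/b+\frac12(g^2)'(b)$. Inserting \eqref{eq:cn} gives \eqref{eq:series}. The other two claims follow from the first series.
\end{proof}

\section{Moments of the support function controlled by the isoperimetric deficit}\label{sec:geometry}

In this section the origin is an arbitrary point of $\Omega$. We identify $\R^2$ with $\mathbb C$, put $\nu(\theta)=e^{\ii\theta}$, and denote by $\av{\cdot}$ the mean over $\theta\in\R/2\pi\mathbb Z$. We use standard properties of the support function
\[
h(\theta)=\sup_{x\in\Omega}x\cdot\nu(\theta);
\]
see \cite{Sch}. It is positive and Lipschitz, $\rho:=h+h''$ is a non-negative measure, and $\av h=\av\rho=p$. Put $y:=h-p$ and
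\begin{equation}\label{eq:VDSJ}
\begin{aligned}
V&:=\av{y^2},&\qquad D&:=\av{y'^2-y^2},\\
S&:=\av{y^3-yy'^2},&\qquad J&:=\tfrac14\av{\tfrac13y'^4+2y^2y'^2-y^4}.
\end{aligned}
\end{equation}
Note that $V>0$ if $\Omega$ is not a disk. These four numbers define the polynomials
\begin{equation}\label{eq:PQ}
P(r):=r^3+(2V-D)r+S,\qquad Q(r):=\tfrac14r^4+\tfrac12(2V-D)r^2+Sr-J,
\end{equation}
which satisfy $Q'=P$.

We call $\Omega$ \emph{regular} if $h$ is smooth and $\rho>0$. Then $\partial\Omega$ is parametrized by $\gamma=(h+\ii h')e^{\ii\theta}$, with $\dd s=\rho\dd\theta$. In this case we set
\[
\omega:=y+y''=\rho-p,\qquad w:=y^2+y'^2.
\]
Integration by parts gives
\begin{equation}\label{eq:parts}
D=-\av{y\omega},\qquad S=\av{w\omega},\qquad J=-\tfrac14\av{yw\omega}.
\end{equation}
Expanding in $r$, and using also $\av y=\av\omega=0$ and $\av{yw+2y^2\omega}=3S$, we obtain
\begin{equation}\label{eq:PQ-geometric}
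\begin{aligned}
P(r)&=\bigl\langle((r+y)^2+y'^2)(r+\omega)\bigr\rangle,\\
Q(r)&=\tfrac14\bigl\langle(r+y)((r+y)^2+y'^2)(r+\omega)\bigr\rangle.
\end{aligned}
\end{equation}
We take $r=p$ and apply the divergence theorem to $x$ and to $|x|^2x$. This yields
\begin{equation}\label{eq:meaning}
D=p^2-R^2,\qquad\int_{\partial\Omega}|x|^2\dd s=2\pi P(p),\qquad\int_\Omega|x|^2\dd x=2\pi Q(p).
\end{equation}

For a general convex domain let $h_\sigma=p+y_\sigma$, $\sigma>0$, solve the heat equation $\partial_\sigma h_\sigma=h_\sigma''$ with initial value $h$. The heat kernel is positive and commutes with differentiation. Hence $h_\sigma$ is the support function of a regular domain $\Omega_\sigma$ of perimeter $2\pi p$. As $\sigma\to0$, we have $h_\sigma\to h$ uniformly and $h_\sigma'\to h'$ in $L^4$. Therefore the quantities \eqref{eq:VDSJ} converge, and $\Omega_\sigma\to\Omega$ in the Hausdorff metric. It follows that \eqref{eq:meaning} holds for every bounded convex domain.

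Inequalities for the moments of inertia of convex curves go back to \cite{Ws,Sa,Ha}; inner parallel curves are treated in \cite{DKL}. The bound $P(p)\ge pR^2$ contained in the next lemma is Weinstock's. Up to scaling, the flow $\Omega_\sigma$ is the inverse curvature flow, which was applied to Weinstock's inequality in \cite{BFNT21}.

\begin{lemma}\label{lem:moments}
For every bounded convex domain containing the origin,
\begin{equation}\label{eq:moments}
S\le pD,\qquad\frac p2S-J\le\frac{p^2}8D,\qquad P(p)\ge p(R^2+V).
\end{equation}
\end{lemma}

\begin{proof}
For smooth $y$, the first variations of $D$, $S$ and $J$ in a direction $v$ are
\[
-2\av{\omega v},\qquad\av{(w+2y\omega)v},\qquad-\av{w\omega v},
\]
respectively. For $v=y$ they equal $2D$, $3S$ and $4J$, by homogeneity. Along the heat flow the direction is $v=y_\sigma''=\omega_\sigma-y_\sigma$, where the index $\sigma$ refers to $\Omega_\sigma$. Using $S_\sigma=\av{w_\sigma\omega_\sigma}$, we find
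\begin{equation}\label{eq:flow}
\begin{aligned}
\partial_\sigma(e^{2\sigma}D_\sigma)&=-2e^{2\sigma}\av{\omega_\sigma^2},\\
\partial_\sigma(e^{2\sigma}S_\sigma)&=2e^{2\sigma}\av{y_\sigma\omega_\sigma^2},\\
\partial_\sigma(e^{4\sigma}J_\sigma)&=-e^{4\sigma}\av{w_\sigma\omega_\sigma^2}.
\end{aligned}
\end{equation}
The function $y_\sigma$ has mean zero, and $\omega_\sigma$ has no Fourier modes of order $0$ or $\pm1$. So, uniformly in $\theta$ as $\sigma\to\infty$,
\[
y_\sigma,\ y_\sigma'=O(e^{-\sigma}),\qquad\omega_\sigma=O(e^{-4\sigma}).
\]
By \eqref{eq:parts}, all three differentiated quantities in \eqref{eq:flow} tend to zero at infinity.

Introduce the non-negative measure
\[
\dd\mu=\frac1\pi e^{2\sigma}\omega_\sigma(\theta)^2\dd\theta\dd\sigma\qquad\text{on }(\R/2\pi\mathbb Z)\times(0,\infty).
\]
Integrate \eqref{eq:flow} over $(\varepsilon,\infty)$ and let $\varepsilon\to0$. The first identity shows that $\mu$ is finite, and we obtain
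\begin{equation}\label{eq:representation}
D=\int\dd\mu,\qquad S=-\int y_\sigma\dd\mu,\qquad J=\frac12\int e^{2\sigma}w_\sigma\dd\mu\ge\frac12\int y_\sigma^2\dd\mu.
\end{equation}
Since $h_\sigma>0$, this gives
\[
pD-S=\int h_\sigma\dd\mu\ge0,\qquad J-\frac p2S+\frac{p^2}8D\ge\frac12\int\Bigl(y_\sigma+\frac p2\Bigr)^2\dd\mu\ge0.
\]

For the last inequality, integration by parts gives $\av{y^2\rho}=pV+\av{y^3}-2\av{yy'^2}$, that is,
\begin{equation}\label{eq:S-rho}
2S=\av{y^2\rho}+\av{y^2(y-p)}.
\end{equation}
Hence $2(S+pV)=\av{y^2\rho}+\av{y^2h}\ge0$, and so $P(p)=pR^2+2pV+S\ge p(R^2+V)$.
\end{proof}

Better bounds are available under symmetry. The use of Bonnesen's inequality below follows Gage \cite{Ga}.

\begin{lemma}\label{lem:symmetric}
Suppose that $\Omega$ is invariant under the rotation by $2\pi/N$ about the origin, $N\ge2$. Then $3V\le D$ and $S\le pD/2$. If $N\ge3$, then also $p<\frac43R$.
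\end{lemma}

\begin{proof}
Only non-zero multiples of $N$ occur as frequencies of $y$, so $D\ge(N^2-1)V\ge3V$.

The circumscribed disk is unique, hence centered at the origin. The Minkowski average of the $N$ rotated copies of a largest inscribed disk is a largest inscribed disk centered at the origin. Thus $\min h$ is the inradius and $\max h$ is the circumradius. Bonnesen's inequality \cite{Os} states that $\pi r^2-|\partial\Omega|r+|\Omega|\le0$ for all $r$ between these radii. Taking $r=h(\theta)$ gives $y^2\le D\le p^2$. Now \eqref{eq:S-rho} yields $2S\le D\av\rho=pD$.

Let $N\ge3$. The Fourier coefficients of $\rho\ge0$ satisfy $|\widehat\rho_n|\le p$, whence
\[
D=\sum_{|n|\ge2}\frac{|\widehat\rho_n|^2}{n^2-1}\le\sum_{j\ge1}\frac{2p^2}{9j^2-1}\le\frac{\pi^2}{24}p^2<\frac7{16}p^2.
\]
Therefore $R^2=p^2-D>\frac9{16}p^2$.
\end{proof}

\section{Signed parallel coordinates and the trial function}\label{sec:trial}

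Write $d(x)=\operatorname{dist}(x,\partial\Omega)$ for $x\in\Omega$. Inner parallel coordinates cease to be injective at the cut locus. The next lemma shows that continuing them up to depth $p$, with the signed Jacobian, can only overestimate the moment of a boundary layer. The count in its proof is the classical index computation for envelopes of lines; cf.\ \cite{MM}.

\begin{lemma}\label{lem:layer}
Let $\Omega$ be a bounded convex domain containing the origin. For $0\le T\le p$,
\begin{equation}\label{eq:layer}
\frac1{2\pi}\int_{\{x\in\Omega:\,d(x)<T\}}|x|^2\dd x\le Q(p)-Q(p-T).
\end{equation}
In particular,
\begin{equation}\label{eq:Q-negative}
Q(p-T)\le0\qquad\text{for }R^2/p\le T\le p.
\end{equation}
\end{lemma}

\begin{proof}
Let $T>0$ and suppose first that $\Omega$ is regular. The map
\[
\Phi(\theta,t)=\gamma(\theta)-t\nu(\theta)=(h-t+\ii h')e^{\ii\theta}
\]
has Jacobian of absolute value $|\rho-t|$. By \eqref{eq:PQ-geometric} and the area formula,
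\begin{equation}\label{eq:area-formula}
2\pi\bigl(Q(p)-Q(p-T)\bigr)=\int_0^T\!\!\int_0^{2\pi}|\Phi|^2(\rho-t)\dd\theta\dd t=\int_{\R^2}|x|^2M(x)\dd x,
\end{equation}
where $M(x)$ is the sum of $\operatorname{sign}(\rho(\theta)-t)$ over the solutions of $\Phi(\theta,t)=x$ with $0<t<T$.

Put $f_x(\theta)=h(\theta)-x\cdot\nu(\theta)$. The equation $\Phi(\theta,t)=x$ means that $f_x'(\theta)=0$ and $f_x(\theta)=t$. At such a point $f_x''(\theta)=\rho(\theta)-t$. By Sard's theorem, for almost every $x$ all critical points of $f_x$ are non-degenerate, and neither $0$ nor $T$ is a critical value. Fix such an $x\notin\partial\Omega$. Then $M(x)$ is the number of local minima minus the number of local maxima of $f_x$ with values in $(0,T)$.

The function $f_x$ is non-constant and has mean $p$, so $\max f_x>p\ge T$. For $c\in\{0,T\}$ the set $\{f_x<c\}$ is therefore a disjoint union of a finite number $m(c)$ of open arcs. Each arc contains one more minimum than maxima. Consequently,
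\[
M(x)=m(T)-m(0).
\]
If $x\in\Omega$, then $\min f_x=d(x)>0$. Thus $m(0)=0$, so $M(x)\ge0$, and $M(x)\ge1$ when $d(x)<T$. If $x\notin\overline\Omega$, then $\{f_x<0\}$ is non-empty. It is a single arc, because the homogeneous extension of $f_x$ is convex. Thus $m(0)=1\le m(T)$, and again $M(x)\ge0$. Now \eqref{eq:layer} follows from \eqref{eq:area-formula}.

For a general $\Omega$, apply this to $\Omega_\sigma$ and let $\sigma\to0$. The functions $x\mapsto\min_\theta(h_\sigma-x\cdot\nu)$ converge uniformly, and the level sets of $d$ have measure zero, so both sides of \eqref{eq:layer} converge.

Finally, the inradius of a convex domain is at most $2|\Omega|/|\partial\Omega|=R^2/p$. For $T\ge R^2/p$ the left-hand side of \eqref{eq:layer} therefore equals $Q(p)$, which gives \eqref{eq:Q-negative}.
\end{proof}

We now fix $b\in\{R,p\}$ and $\alpha\le-1/b$, and take $k$ and $g$ from Section~\ref{sec:profile}. Since $d\le R\le b$, the function
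\[
G(x):=g(b-d(x))
\]
is well defined on $\Omega$. It is positive and Lipschitz. As in \cite{Sz,Wb}, we place the origin at a center of mass, namely at the point
\begin{equation}\label{eq:center}
\Bigl(\int_\Omega G\varphi\dd x\Bigr)^{-1}\int_\Omega x\,G\varphi\dd x.
\end{equation}
By convexity this point lies in $\Omega$. If $\Omega$ has a rotational symmetry, then $G$ and $\varphi$ share it, and \eqref{eq:center} is the center of rotation. All quantities of Section~\ref{sec:geometry} refer to this origin from now on.

The trial function is
\begin{equation}\label{eq:trial}
u(x):=G(x)(x_1+\ii x_2).
\end{equation}
It belongs to $H^1(\Omega)$ and is orthogonal to $\varphi$. On a regular domain, and before the cut locus, it reads
\[
u(\Phi(\theta,t))=g(b-t)\bigl(h(\theta)-t+\ii h'(\theta)\bigr)e^{\ii\theta}.
\]
Its phase $\theta+\arg(h-t+\ii h')$ thus drifts away from the normal angle at a rate depending on the distance $t$, as in \cite{KL26}. Formula \eqref{eq:trial} makes the values on different normals agree where these normals meet.

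\section{Termwise estimate of the shifted form}\label{sec:estimate}

Define
\[
\cE:=\frac1{2\pi}\Bigl(\qf_\alpha^\Omega[u]+k^2\|u\|_{L^2(\Omega)}^2\Bigr),\qquad\delta:=p-b\ge0.
\]
By \eqref{eq:variational},
\begin{equation}\label{eq:criterion}
\cE<0\quad\Longrightarrow\quad\lambda_2^\alpha(\Omega)<-k^2=\lambda_2^\alpha(\cB_b).
\end{equation}

\begin{proposition}\label{prop:series}
We have
\begin{equation}\label{eq:main-estimate}
\cE\le k^2Q(\delta)+\sum_{n\ge0}c_nb^{2n}A_n,
\end{equation}
where $A_0=R^2-P(p)/b$ and
\begin{equation}\label{eq:An}
A_n=R^2-b^2+(n+1)\left(\frac{P(\delta)}{(2n-1)b}-\frac{3\delta b}{2n+1}\right),\qquad n\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Almost everywhere in $\Omega$ we have $|\nabla d|=1$ and
\[
|\nabla u|^2=|\nabla G|^2|x|^2+\operatorname{div}(G^2x).
\]
Since $G=g(b)$ on $\partial\Omega$, the divergence theorem and \eqref{eq:meaning} give
\begin{equation}\label{eq:energy}
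\cE=\frac1{2\pi}\int_\Omega E(b-d(x))|x|^2\dd x+g(b)^2\bigl(R^2+\alpha P(p)\bigr).
\end{equation}
Write $E(b-d)=E(0)+\int_0^bE'(r)\mathbf 1_{\{d<b-r\}}\dd r$. As $E'\ge0$, Lemma~\ref{lem:layer} with $T=b-r$ and an integration by parts show that
\begin{align*}
\frac1{2\pi}\int_\Omega E(b-d)|x|^2\dd x
&\le E(0)Q(p)+\int_0^bE'(r)\bigl(Q(p)-Q(\delta+r)\bigr)\dd r\\
&=k^2Q(\delta)+\int_0^bE(r)P(\delta+r)\dd r.
\end{align*}
We insert this bound in \eqref{eq:energy} and expand by \eqref{eq:cn} and \eqref{eq:series}. The coefficient of $c_0$ is $A_0$. For $n\ge1$, the coefficient of $c_n$ is
\[
R^2b^{2n}+2n(n+1)\int_0^br^{2n-2}P(\delta+r)\dd r-(n+1)b^{2n-1}P(\delta+b).
\]
Here
\begin{equation}\label{eq:taylor}
P(\delta+r)=r^3+3\delta r^2+P'(\delta)r+P(\delta),
\end{equation}
and a monomial $r^j$ contributes
\[
\frac{(n+1)(1-j)}{2n-1+j}\,b^{2n-1+j}
\]
to the last two terms. Summing over $j=0,\dots,3$ gives $b^{2n}A_n$.
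\end{proof}

\section{Completion of the proofs}\label{sec:proof}

Equality holds for disks in both theorems. We therefore assume that $\Omega$ is not a disk and, in view of \eqref{eq:criterion}, prove that $\cE<0$.

\begin{proof}[Proof of Theorem~\ref{thm:perimeter}]
Take $b=p$. Then $\delta=0$, $P(\delta)=S$, $Q(\delta)=-J$ and $R^2-b^2=-D$. The three inequalities of Lemma~\ref{lem:moments} control the three kinds of terms in \eqref{eq:main-estimate}. First,
\[
A_0=R^2-\frac{P(p)}p\le-V.
\]
Next, since $c_1=k^2/4$,
\[
k^2Q(0)+c_1p^2A_1=k^2\Bigl(-J+\frac p2S-\frac{p^2}4D\Bigr)\le-\frac{k^2p^2}8D.
\]
Finally, for $n\ge2$ we have $n+1\le2n-1$, and so
\[
A_n=-D+\frac{n+1}{2n-1}\,\frac Sp\le-D+\frac{n+1}{2n-1}D\le0.
\]
All $c_n$ are non-negative. Hence
\[
\cE\le-V-\frac{k^2p^2}8(p^2-R^2)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
By scaling we may take $R=1$, and by \eqref{eq:FL} we may assume $\alpha<-3/2$. Take $b=1$, so that $\delta=p-1>0$ and $D=\delta(2+\delta)$. Put
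\[
P_0:=P(\delta)=\delta^3+\delta(2V-D)+S,\qquad P_1:=P'(\delta)=3\delta^2+2V-D.
\]
From $V\ge0$ and from \eqref{eq:taylor} we get
\begin{equation}\label{eq:P1}
P_1\ge-2\delta(1-\delta),\qquad A_0=1-P(p)=-(P_0+P_1+3\delta).
\end{equation}

\smallskip
\noindent\emph{Case} (i). We first locate $k$. Integrating the equation in \eqref{eq:ode} gives $g'(1)\le k^2g(1)/4$, so $\alpha<-3/2$ implies $k^2>2$. The assumption $\alpha\ge-2$ means that $g'(1)\le g(1)$. By \eqref{eq:g} we have $g'(1)-g(1)\ge-1+k^2/8+k^4/64$, so $k^2<5$.

Define
\[
\Lambda_\pm:=\sum_{n\ge0}\frac{n+1}{2n\pm1}c_n.
\]
The sum $\sum_{n\ge2}c_n=g(1)^2-1-k^2/4$ increases with $k$. At $k^2=5$ we have $g(1)<1.8$, so this sum is less than $1$. Consequently,
\begin{equation}\label{eq:Lambda}
0\le\Lambda_-\le\frac{k^2}2,\qquad3\Lambda_+\ge3+\frac{k^2}2.
\end{equation}
Moreover,
\begin{equation}\label{eq:Lambda2}
2\Lambda_-+2-3\Lambda_+=-3+\sum_{n\ge1}\frac{(n+1)(5-2n)}{4n^2-1}c_n\le-3+\frac{k^2}2+\frac{k^4}{192}<0.
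\end{equation}

Let $\ell:=1-1/p=\delta/(1+\delta)$ and $s:=\min\{\ell,\Lambda_-/k^2\}\le1/2$. By \eqref{eq:Q-negative} with $T=1-s$, we have $Q(\delta+s)\le0$. Together with \eqref{eq:taylor}, this gives
\[
Q(\delta)\le-\int_0^sP(\delta+r)\dd r\le-sP_0-\frac{s^2}2P_1.
\]
Proposition~\ref{prop:series} and \eqref{eq:P1} now yield
\begin{equation}\label{eq:case-i}
\cE\le(\Lambda_--k^2s)P_0-\Bigl(1+\frac{k^2s^2}2\Bigr)P_1-3\delta\Lambda_+.
\end{equation}
If $s=\Lambda_-/k^2$, the first term vanishes. Then \eqref{eq:P1} and \eqref{eq:Lambda} give
\[
\cE\le\delta\Bigl(2+\frac{k^2}4-3\Lambda_+\Bigr)<0.
\]

Otherwise $s=\ell<1/2$, so $\delta<1$, and $\eta:=\Lambda_--k^2\ell$ is positive. By Lemma~\ref{lem:moments},
\[
P_0=\delta P_1-2\delta^3+S\le\delta P_1-2\delta^3+pD.
\]
After inserting this in \eqref{eq:case-i}, the coefficient of $P_1$ is negative, because
\[
\delta\eta\le\frac{k^2\delta(1-\delta)}{2(1+\delta)}\le\frac{k^2}8<1.
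\]
We may thus replace $P_1$ by its lower bound in \eqref{eq:P1}, which leads to
\[
\frac{\cE}\delta\le\eta(2+\delta+\delta^2)+(1-\delta)(2+k^2\ell^2)-3\Lambda_+.
\]
Since $\delta+\delta^2=\ell(1+\delta)^2$ and $\Lambda_-\le k^2/2$, the first term is at most
\[
2\Lambda_-+k^2\ell\Bigl(\frac{(1+\delta)^2}2-2-\delta-\delta^2\Bigr)\le2\Lambda_--\frac32k^2\ell.
\]
The second term is at most $2+k^2\ell$. Hence $\cE<0$ by \eqref{eq:Lambda2}.

\smallskip
\noindent\emph{Case} (ii). The origin is the center of rotation. By Lemma~\ref{lem:symmetric} and the hypothesis, $\delta\le1/3$ and
\[
P_0\le\delta^3-\frac{\delta D}3+\frac{pD}2=\delta\Bigl(1+\frac56\delta+\frac76\delta^2\Bigr)<\frac32\delta.
\]
Therefore \eqref{eq:An} gives
\[
A_1=2(P_0-\delta)<\delta,\qquad A_2=P_0-\frac95\delta<-\frac3{10}\delta,\qquad A_n<0\quad(n\ge3).
\]
Also $Q(\delta)\le0$, by \eqref{eq:Q-negative} with $T=1$.

If $P_0\le\delta$, then $A_1\le0$, and Lemma~\ref{lem:moments} gives $\cE\le A_0=1-P(p)\le-\delta$. If $P_0>\delta$, then $A_0<-2\delta$ by \eqref{eq:P1}. In this case \eqref{eq:cn} gives
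\[
\cE<\delta\Bigl(-2+\frac{k^2}4-\frac{k^4}{128}\Bigr)=-\frac{\delta(k^2-16)^2}{128}\le0.\qedhere
\]
\end{proof}

\begin{remark}[Weinstock's inequality for the modified Helmholtz equation]
For $k>0$, let $\sigma_2(\Omega,k)$ be the second eigenvalue of the problem $\Delta v=k^2v$ in $\Omega$, $\partial_\nu v=\sigma v$ on $\partial\Omega$. By the min--max principle, $\sigma_2(\Omega,k)\le-\alpha$ if and only if $\lambda_2^\alpha(\Omega)\le-k^2$. Theorem~\ref{thm:perimeter} therefore gives
\[
\sigma_2(\Omega,k)\le\frac{kI_1'(kp)}{I_1(kp)}
\]
for every $k>0$ and every convex domain of perimeter $2\pi p$, with equality for the disk.
\end{remark}

\begin{remark}[The geometric inequality behind the proof]
For a regular domain with curvature $\kappa$, the bound $S\le pD$ reads
\[
\int_{\partial\Omega}\Bigl(\kappa-\frac1p\Bigr)|x|^2\dd s\ge2\pi(p^2-R^2),
\]
where the origin is any point of $\Omega$. The weight $|x|^2$ thus sees more than the average curvature, by an amount at least proportional to the isoperimetric deficit. This gain pays for the variation of the phase, so the inequality is analogous to the variance bound in \cite[Section~3]{KL26}. Its validity for every origin is essential, because we have no further information on the point \eqref{eq:center}.
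\end{remark}

\begin{remark}[Scope and open questions]
Convexity is used for the support function, for the position of the point \eqref{eq:center}, and for the sign of $M$ in Lemma~\ref{lem:layer}. We do not know whether Theorem~\ref{thm:perimeter} holds for all simply connected domains. It cannot hold for all domains, since Weinstock's inequality fails for some annuli; see \cite{FL20}. Theorem~\ref{thm:area} does not settle the fixed-area problem for general convex domains with $\alpha<-2/R$, and we do not claim that the constants $2$ and $4/3$ in it are optimal.
\end{remark}

\end{document}
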